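\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\pt}[2]{/\!/_{\!#1,#2}}
\newcommand{\pti}[2]{/\!/_{\!#1,#2}^{-1}}

\begin{document}

\title[Pinched Ricci curvature: a short proof]
{A short proof of the semigroup characterization\\ of pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Thalmaier characterized two-sided bounds on the Bakry--\'Emery curvature by six inequalities of gradient, Poincar\'e and log-Sobolev type. We give a short proof. One monotone quantity along the damped parallel transport yields the inequalities, with better constants, and one first-order expansion recovers both curvature bounds. We also correct a misprint in the statement, show that its tacit symmetry assumption is necessary, and give a version for arbitrary drifts.
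\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $M$ is a complete connected Riemannian manifold without boundary, $Z$ is a $C^1$ vector field, and $L=\Delta+Z$. The curvature of $L$ is the bilinear form
\[
\Ric^Z(u,v)=\Ric(u,v)-\langle\nabla_uZ,v\rangle ,
\]
which we identify with the endomorphism $v\mapsto\Ric^Z(\cdot,v)^\sharp$. Inequalities for $\Ric^Z$ refer to its quadratic form. The diffusion $X_t$ generated by $L$ is supposed to have infinite lifetime. We write $P_tf=\E f(X_t)$ for its semigroup and $\pt rt\colon T_{X_r}M\to T_{X_t}M$ for parallel transport along its paths. Expectations are regarded as functions of the starting point $x$. For bounded $f$, put
\[
H_{p,t}(f)=
\begin{cases}
\dfrac{p}{4(p-1)}\big(P_tf^2-(P_t|f|^{2/p})^p\big),&1<p\le2,\\[2ex]
\dfrac14\big(P_t(f^2\log f^2)-P_tf^2\log P_tf^2\big),&p=1.
\end{cases}
\]

Lower curvature bounds are the subject of the theory of Bakry and \'Emery \cite{BE,BGL,Wbook}. There $\Ric^Z\ge k_1$ is expressed by either of the estimates
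\begin{equation}\label{classical}
|\nabla P_tf|^2\le \e^{-2k_1t}P_t|\nabla f|^2,\qquad
H_{p,t}(f)\le\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2,
\end{equation}
where the fraction means $t$ if $k_1=0$. A.~Naber \cite{Naber} discovered that bounds on $|\Ric|$ correspond to inequalities on path space. R.~Haslhofer and A.~Naber \cite{HN} derived these from a Bochner formula for martingales, and F.-Y.~Wang and B.~Wu \cite{WW} allowed variable bounds and a boundary. For arbitrary constants $k_1\le k_2$, L.-J.~Cheng and A.~Thalmaier \cite[Theorem~2.1]{CT} characterized $k_1\le\Ric^Z\le k_2$ by refinements of \eqref{classical}. Path space versions appear in \cite{CT2} and in independent work of B.~Wu \cite{Wu}.

We recall how these last results are proved. In \cite{CT,CT2,Wu} the damped parallel transport is rescaled at the rate $(k_1+k_2)/2$ and split into the identity and an integral remainder. The remainder is bounded in norm, and the pieces are recombined by a weighted Cauchy--Schwarz inequality. For the converse, \cite{CT} and \cite{Wu} import short-time formulas from \cite{Wbook}, among them second-order expansions of $H_{p,t}$ in $t$. One is led to ask: \emph{can each direction be reduced to a single first derivative?}

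It can. If we rescale at the rate $k_1$, the squared distance from the transported vector to any fixed vector has a derivative bounded below by an explicit constant; see \eqref{key}. No remainder has to be estimated. In the other direction, the Poincar\'e and log-Sobolev inequalities imply time averages of the gradient inequalities. One first-order expansion therefore serves all six conditions and both bounds. Neither the second-order expansions nor the equivalences \eqref{classical} are needed.

The closest antecedent of \eqref{key} is the weak Bochner inequality (C3) of \cite{HN}. For two-point functionals it controls a similar squared distance, but by a bound that still involves the unknown gradients. The interpolation in Part~I(b) below is the usual one from \cite{BE,CHL}, used also in \cite{CT}. Linearization around constants and testing with functions of vanishing Hessian are classical devices \cite{BGL,Wbook}, and the expansions \eqref{exp1}--\eqref{exp2} occur in pointwise form in \cite{CT}.

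Section~\ref{S2} contains the theorem and its proof. Section~\ref{S3} deals with non-symmetric $\Ric^Z$. The variants in \cite{CT} for boundaries and evolving metrics are not treated here.

\section{Characterizations of pinched curvature}\label{S2}

Fix real numbers $k_1\le k_2$, and set $k=(k_1+k_2)/2$ and $\delta=(k_2-k_1)/2$. Each functional inequality below is required at every point, for all $f\in C_0^\infty(M)$ and $t>0$.

\begin{theorem}[Cheng--Thalmaier]\label{main}
If $\Ric^Z$ is symmetric, then any one of the following assertions implies all the others.
\begin{enumerate}
\item[\rm(i)] $k_1\le\Ric^Z\le k_2$.
\item[\rm(ii)] One has
\begin{align*}
&|\nabla P_tf|^2-\e^{-2k_1t}P_t|\nabla f|^2\\
&\quad\le4\Big[(\e^{\delta t}-1)|\nabla f|^2+\langle\nabla f,\nabla P_tf\rangle
-\e^{-k_1t}\E\big\langle\nabla f,\pti0t\nabla f(X_t)\big\rangle\Big]\wedge0.
\end{align*}
\item[\rm(ii$'$)] One has
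\[
|\nabla P_tf|^2-\e^{-2k_1t}P_t|\nabla f|^2
\le4\Big[\e^{\delta t}|\nabla P_tf|^2
-\e^{-k_1t}\E\big\langle\nabla P_tf,\pti0t\nabla f(X_t)\big\rangle\Big]\wedge0.
\]
\item[\rm(iii)] For $p\in(1,2]$,
\begin{align*}
&H_{p,t}(f)-\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2
\le4\bigg[\int_0^t\Big\{(\e^{\delta(t-r)}-1)P_r|\nabla f|^2\\
&\qquad+\E\big\langle\nabla f(X_r),\nabla P_{t-r}f(X_r)-\e^{-k_1(t-r)}\pti rt\nabla f(X_t)\big\rangle\Big\}\,\vd r\bigg]\wedge0.
\end{align*}
\item[\rm(iii$'$)] For $p\in(1,2]$,
\begin{align*}
&H_{p,t}(f)-\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2
\le4\bigg[\int_0^t\Big\{\e^{\delta(t-r)}P_r|\nabla P_{t-r}f|^2\\
&\qquad-\e^{-k_1(t-r)}\E\big\langle\nabla P_{t-r}f(X_r),\pti rt\nabla f(X_t)\big\rangle\Big\}\,\vd r\bigg]\wedge0.
\end{align*}
\item[\rm(iv)] The inequality in {\rm(iii)} holds with $p=1$.
\item[\rm(iv$'$)] The inequality in {\rm(iii$'$)} holds with $p=1$.
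\end{enumerate}
Without symmetry, each of {\rm(ii)--(iv$'$)} still implies {\rm(i)}, and all of them follow from the operator norm bound
\begin{equation}\label{norm}
\|\Ric^Z-k\,\id\|\le\delta .
\end{equation}
\end{theorem}

\begin{remark}\label{statement}
The statement differs from the arXiv version of \cite[Theorem~2.1]{CT} in two respects, and both changes are forced.
\begin{enumerate}[(1)]
\item The proof in \cite{CT} uses (i) in the form \eqref{norm}, to which it is equivalent when $\Ric^Z$ is symmetric. We have made this assumption explicit. Without it, (ii) and (ii$'$) are not even equivalent to each other; see Section~\ref{S3}.
\item The inner product in (iii$'$) and (iv$'$) is printed there with $\nabla f(X_r)$ in place of $\nabla P_{t-r}f(X_r)$. Our form agrees with \cite[Theorem~4.1]{CT}. The printed form is false; see Remark~\ref{misprint}.
\end{enumerate}
\end{remark}

The proof uses three standard facts, none of which involves an upper curvature bound.

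\begin{enumerate}[1)]
\item (Derivative formula; \cite{Bismut,EL}, \cite[Theorem~3.2.1]{Wbook}.) Let $R_t=\pti0t\,\Ric^Z_{X_t}\,\pt0t$, and let $Q_t$ solve $\dot Q_t=-Q_tR_t$ with $Q_0=\id$. If $\Ric^Z\ge k_1$, then for $h\in\R+C_0^\infty(M)$,
\begin{equation}\label{derivative}
\nabla P_th=\E\big[Q_t\pti0t\nabla h(X_t)\big],\qquad\|Q_t\|\le\e^{-k_1t}.
\end{equation}

\item (It\^o's formula for the bounded martingale $P_{t-r}h(X_r)$.) If $h\in\R+C_0^\infty(M)$ and $\Phi$ is $C^2$ on $[\inf h,\sup h]$, then
\begin{equation}\label{ito}
P_t\Phi(h)-\Phi(P_th)=\int_0^tP_{t-s}\big[\Phi''(P_sh)\,|\nabla P_sh|^2\big]\,\vd s .
\end{equation}

\item (Heat equation at time zero.) For $f\in C_0^\infty(M)$, the derivatives at $s=0$ of
\[
P_s|\nabla f|^2,\qquad\E\,\pti0s\nabla f(X_s),\qquad\nabla P_sf
\]
are $L|\nabla f|^2$, $(\operatorname{tr}\nabla^2+\nabla_Z)\nabla f$ and $\nabla Lf$, and the difference quotients converge locally uniformly. The first two assertions are Dynkin's formula, and the third is local regularity.\footnote{For smooth $Z$, the function $P_sf$ is smooth on $[0,\infty)\times M$. For $Z\in C^1$, mollify $h=Lf\in C^1_0(M)$ at scale $\sqrt s$. This gives $h_s\in C_0^\infty(M)$ with $h_s-h=o(s^{1/2})$, $\nabla h_s\to\nabla h$ and $Lh_s=o(s^{-1/2})$ in the supremum norm. Hence $P_rh-h=o(s^{1/2})$ for $r\le s$, and $u=(P_sf-f)/s-h_s$ satisfies $u=o(s^{1/2})$ and $Lu=(P_sh-h)/s-Lh_s=o(s^{-1/2})$. On compact sets, the rescaled interior estimate $|\nabla u|\le C(s^{-1/2}\|u\|_\infty+s^{1/2}\|Lu\|_\infty)$ of \cite[Theorem~8.32]{GT} gives $\nabla u\to0$.} By the Bochner and Weitzenb\"ock identities we thus have, locally uniformly,
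\begin{align}
P_s|\nabla f|^2-|\nabla P_sf|^2&=2s\big(|\Hess_f|^2+\Ric^Z(\nabla f,\nabla f)\big)+o(s),\label{exp1}\\
\E\,\pti0s\nabla f(X_s)-\nabla P_sf&=s\,\Ric^Z\nabla f+o(s).\label{exp2}
\end{align}
\end{enumerate}

Next we put the six conditions in a common form. For $w\in T_xM$, define
\begin{gather*}
V_t=\e^{-k_1t}\pti0t\nabla f(X_t),\qquad W_t=Q_t\pti0t\nabla f(X_t),\\
G_t(w)=\E|V_t|^2+4(\e^{\delta t}-1)|w|^2+4\langle w,\nabla P_tf-\E V_t\rangle .
\end{gather*}
For a family of vector fields $w_s$, consider the inequalities
\begin{align}
|\nabla P_tf|^2&\le G_t(w_t),\label{A}\\
H_{p,t}(f)&\le\int_0^tP_{t-s}\,G_s(w_s)\,\vd s.\label{B}
\end{align}
The choice $w_s=0$ gives \eqref{classical}, which is the part ``$\wedge\,0$'' of each condition. The other part is the choice $w_s=\nabla f$ in the unprimed conditions and $w_s=\nabla P_sf$ in the primed ones. Here (ii) and (ii$'$) correspond to \eqref{A}. The remaining four correspond to \eqref{B}, by the Markov property at time $r=t-s$.

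\begin{proof}[Proof of Theorem \ref{main}, Part I]
We assume \eqref{norm} and prove \eqref{A} and \eqref{B} for all three choices of $w_s$. Note that \eqref{norm} implies $\Ric^Z\ge k_1$, so that $\E W_t=\nabla P_tf$.
\smallskip

\textbf{(a)} Fix $t>0$, a vector $w\in T_xM$ and a path of the diffusion. The curve $v_s=\e^{-k_1s}Q_s^{-1}W_t$ runs from $v_0=W_t$ to $v_t=V_t$ and satisfies
\[
\dot v_s=(R_s-k_1)v_s=\delta v_s+(R_s-k)v_s .
\]
Since $\|R_s-k\|\le\delta$,
\begin{equation}\label{key}
\frac{\vd}{\vd s}|v_s-2w|^2
\ge2\delta\langle v_s,v_s-2w\rangle-\delta\big(|v_s|^2+|v_s-2w|^2\big)
=-4\delta|w|^2 .
\end{equation}
Hence $|W_t-2w|^2\le|V_t-2w|^2+4\delta t|w|^2$. Expanding the squares, taking expectations and using $\delta t\le\e^{\delta t}-1$, we obtain
\begin{equation}\label{second}
|\nabla P_tf|^2\le\E|W_t|^2\le G_t(w).
\end{equation}
This proves \eqref{A}.
\smallskip

\textbf{(b)} Let $\Phi_p(u)=\frac{p}{4(p-1)}u^p$ for $1<p\le2$, and $\Phi_1(u)=\frac14u\log u$. For every $p\in[1,2]$,
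\begin{equation}\label{Phi}
H_{p,t}(f)=P_t\Phi_p(|f|^{2/p})-\Phi_p(P_t|f|^{2/p}),\qquad\Phi_p''(u)=\tfrac{p^2}{4}u^{p-2}.
\end{equation}
Take $h=(f^2+\varepsilon)^{1/p}$ with $\varepsilon>0$. Then $\nabla h=\frac2pfh^{1-p}\nabla f$ and $(fh^{1-p})^2\le h^{2-p}$. Formula \eqref{derivative} and the inequalities of Cauchy--Schwarz and Jensen give
\[
\Phi_p''(P_sh)\,|\nabla P_sh|^2\le(P_sh)^{p-2}\,P_s(h^{2-p})\,\E|W_s|^2\le\E|W_s|^2\le G_s(w_s).
\]
Insert this in \eqref{ito} and let $\varepsilon\downarrow0$ to get \eqref{B}.
\end{proof}

For the converse we differentiate the deficit in \eqref{A} at time zero.

\begin{lemma}\label{deficit}
Let $f\in C_0^\infty(M)$, and let $w_s$ be $0$, $\nabla f$ or $\nabla P_sf$. In the last two cases assume $\Ric^Z\ge k_1$. Put $D_s=G_s(w_s)-|\nabla P_sf|^2$. As $s\downarrow0$, the functions $D_s/s$ are uniformly bounded above on $M$ and converge locally uniformly to
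\[
\Lambda=2|\Hess_f|^2+2
\begin{cases}
\Ric^Z(\nabla f,\nabla f)-k_1|\nabla f|^2&\text{in the first case},\\
k_2|\nabla f|^2-\Ric^Z(\nabla f,\nabla f)&\text{in the other two}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\rho=\Ric^Z(\nabla f,\nabla f)-k_1|\nabla f|^2$. By \eqref{exp1}, $(\E|V_s|^2-|\nabla P_sf|^2)/s$ tends to $2|\Hess_f|^2+2\rho$. If $w_s\to\nabla f$, then by \eqref{exp2} the terms containing $w_s$ add $4\delta|\nabla f|^2-4\rho$. This gives the limit, and with it the bound on the compact set $\supp f$. Outside $\supp f$, either $w_s=0$, or $w_s=\nabla P_sf$ and $|w_s|^2\le\E|V_s|^2$ by \eqref{derivative}. So there, for $s\le1$,
\[
D_s\le G_s(w_s)\le C\,P_s|\nabla f|^2\le Cs\,\big\|L|\nabla f|^2\big\|_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part II]
\textbf{(a)} In the setting of Lemma~\ref{deficit}, suppose that \eqref{A}, or \eqref{B} for one $p\in[1,2]$, holds for all $f$ and $t$. We claim that $\Lambda\ge0$. This is immediate for \eqref{A}, which says that $D_t\ge0$.

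Assume \eqref{B}. By completeness there are $\chi_n\in C_0^\infty(M)$ with $0\le\chi_n\le1$ and $\|\nabla\chi_n\|_\infty\to0$, eventually equal to $1$ on each compact set. Apply \eqref{B} to $f+c\chi_n$ with $c>\|f\|_\infty$. Adding $c\chi_n$ changes $\nabla f$ and $V_s$ by $O(\|\nabla\chi_n\|_\infty)$, uniformly on $[0,t]\times M$. In the two cases where $\nabla P_sf$ enters $G_s(w_s)$, the same is true of $\nabla P_sf$, by \eqref{derivative}. Letting $n\to\infty$, we find that \eqref{B} holds with $H_{p,t}(f+c)$ on the left and with its right side unchanged.

Now let $c\to\infty$. We have $(1+f/c)^{2/p}=1+\frac{2}{pc}f+O(c^{-2})$ and $\Phi_p''(1)=p^2/4$. Taylor's formula in \eqref{Phi}, followed by \eqref{ito}, yields
\begin{equation}\label{linear}
H_{p,t}(f+c)=c^2H_{p,t}(1+f/c)\longrightarrow\tfrac12\big(P_tf^2-(P_tf)^2\big)=\int_0^tP_{t-s}|\nabla P_sf|^2\,\vd s .
\end{equation}
Consequently
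\[
0\le\frac1{t^2}\int_0^tP_{t-s}D_s(x)\,\vd s
=\int_0^1\E\bigg[\frac{D_{\theta t}}{\theta t}\big(X_{(1-\theta)t}\big)\bigg]\,\theta\,\vd\theta .
\]
By Lemma~\ref{deficit} and continuity of paths, the expression in brackets is bounded above and tends almost surely to $\Lambda(x)$ as $t\downarrow0$. Fatou's lemma gives $\Lambda(x)\ge0$.
\smallskip

\textbf{(b)} Assume any one of (ii)--(iv$'$). Given $v\in T_xM$, choose $f\in C_0^\infty(M)$ with $\nabla f(x)=v$ and $\Hess_f(x)=0$. The claim for $w_s=0$ gives $\Ric^Z(v,v)\ge k_1|v|^2$. Thus $\Ric^Z\ge k_1$ on $M$, and the claim now applies to the second choice of $w_s$ in the assumed condition. It gives $\Ric^Z(v,v)\le k_2|v|^2$, which proves (i).

Symmetry has not been used so far. When it holds, (i) is equivalent to \eqref{norm}, and the two parts together give all the equivalences.
\end{proof}

\begin{remark}
The proof shows somewhat more.
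\begin{enumerate}[(1)]
\item The theorem remains true with the smaller factors $1+\delta t$ and $1+\delta(t-r)$ in place of $\e^{\delta t}$ and $\e^{\delta(t-r)}$. Moreover, \eqref{second} holds for every vector $w$.
\item In (iii) and (iii$'$), a single exponent $p$ and nonnegative $f$ suffice for the converse.
\item For $p=2$ one may replace $|f|$ by $f$ in the definition of $H_{2,t}$. Indeed, \eqref{B} then follows from \eqref{second} and the last equality in \eqref{linear}.
\end{enumerate}
\end{remark}

\begin{remark}\label{misprint}
To justify Remark~\ref{statement}(2), take $M=\R/2\pi\mathbb Z$, $Z=0$, $k_1=k_2=0$, $f=c+\sin$ and $x=0$. Then $\nabla P_sf=\E V_s=\e^{-s}\cos$ and $P_r(\cos^2)(0)=1-2r+O(r^2)$. By \eqref{linear}, as $c\to\infty$ the left sides of (iii$'$) and (iv$'$) tend to
\[
\int_0^t\e^{-2s}P_{t-s}(\cos^2)(0)\,\vd s-tP_t(\cos^2)(0)=O(t^3).
\]
With $\nabla f(X_r)$ in the inner product, the right sides would equal
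\[
4\int_0^t(\e^{-2s}-\e^{-s})P_{t-s}(\cos^2)(0)\,\vd s=-2t^2+O(t^3).
\]
So those inequalities fail for small $t$, although (i) holds.
\end{remark}

\section{Extension to non-symmetric curvature}\label{S3}

We first show that symmetry cannot be dropped from the equivalence in Theorem~\ref{main}. On $\R^2$ let $Z(y)=Jy$, where $J$ is the rotation by $\pi/2$. The quadratic form of $\Ric^Z$ vanishes, so (i) holds with $k_1=k_2=0$. Since $X_t^x=\e^{tJ}x+X_t^0$, we have $\nabla P_tf=\e^{-tJ}m$ with $m=\E\nabla f(X_t)$. The left side of (ii$'$) is $|m|^2-P_t|\nabla f|^2\le0$, and the bracket on its right is $(1-\cos t)|m|^2\ge0$. Thus (ii$'$) holds. On the other hand, take $f(y)=n\varphi(y/n)$ with $\varphi\in C_0^\infty(\R^2)$ and $|\nabla\varphi(0)|=1$. As $n\to\infty$, inequality (ii) at $x=0$ becomes $0\le4(\cos t-1)$, which is false for $0<t<2\pi$.

The remedy is to let the transport rotate with the drift. Write $\Ric^Z=S+K$ with $S$ symmetric and $K$ skew-symmetric. Define orthogonal maps $O_{r,t}$ of $T_{X_r}M$ and isometries $\tau_{r,t}\colon T_{X_r}M\to T_{X_t}M$ by
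\[
\frac{\vd}{\vd t}O_{r,t}=-O_{r,t}\,\pti rt\,K_{X_t}\,\pt rt,\qquad O_{r,r}=\id,\qquad\tau_{r,t}=\pt rt\,O_{r,t}^{-1}.
\]
If $K=0$, then $\tau_{r,t}=\pt rt$.

\begin{theorem}
For an arbitrary $C^1$ drift $Z$, condition {\rm(i)} is equivalent to each of {\rm(ii)--(iv$'$)} written with $\tau_{r,t}$ in place of $\pt rt$.
\end{theorem}

\begin{proof}
Define $V_t$ with $\tau_{0,t}$ in place of $\pt0t$, and put $\widetilde Q_t=Q_tO_{0,t}^{-1}$. Then
\[
W_t=\widetilde Q_t\,\tau_{0,t}^{-1}\nabla f(X_t),\qquad
\frac{\vd}{\vd t}\widetilde Q_t=-\widetilde Q_t\,\tau_{0,t}^{-1}S_{X_t}\tau_{0,t}.
\]
Condition (i) says that $\|S-k\,\id\|\le\delta$, so Part~I applies with $\widetilde Q_t$ in place of $Q_t$. By It\^o's formula, the change of transport subtracts $sK\nabla f$ from the right side of \eqref{exp2}. Since $\langle K\nabla f,\nabla f\rangle=0$, the limit $\Lambda$ in Lemma~\ref{deficit} is unchanged, and Part~II applies as well.
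\end{proof}

\end{document}
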